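\documentclass[reqno]{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{warning}[theorem]{Warning}
\numberwithin{equation}{section}

\newcommand{\bit}[1]{\textbf{\textit{#1}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
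\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\TT}{\mathbb T}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Nx}{\mathbb N^\times}
\newcommand{\Ndiv}{\mathbb N^{\mathsf{div}}}
\newcommand{\BN}{\mathsf B\mathbb N^\times}
\newcommand{\pos}{\mathsf P}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Cyc}{\mathsf{Cyc}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Ar}{\mathsf{Ar}}
\newcommand{\sd}{\mathsf{sd}}
\newcommand{\Nd}{\mathsf{Nd}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\fin}{\mathsf{fin}}
\newcommand{\gen}{\mathsf g}
\newcommand{\htpy}{\mathsf h}
\newcommand{\W}{\mathsf W}
\newcommand{\const}{\mathsf{const}}
\newcommand{\limr}{\operatorname{lim}^{\mathsf{r.lax}}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{A short proof of the naive description of cyclotomic spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

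\begin{abstract}
Ayala--Mazel-Gee--Rozenblyum identified genuine cyclotomic spectra, with no connectivity hypothesis, with a right-lax limit of $\infty$-categories of spectra with circle action. We give a short proof that uses neither $(\infty,2)$-categories nor a theory of stratifications. The same argument describes genuine $G$-spectra for a finite group $G$. We also show that this last description fails for the circle group.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Overview}

Cyclotomic spectra were originally defined using genuine equivariant homotopy theory for the circle group $\TT$. Nikolaus--Scholze \cite{NS} showed that the bounded-below ones can be described using only spectra with $\TT$-action and Tate constructions. The main theorem of Ayala--Mazel-Gee--Rozenblyum \cite{AMR17} removes the boundedness hypothesis, at the cost of an infinite hierarchy of coherences.

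The purpose of this paper is to give a short proof of that theorem (Theorem \ref{thm.B}). The inputs are basic $\infty$-category theory and four classical properties of geometric fixedpoints (Recollection \ref{rec.facts}). From \cite{AMR17} we take the definitions, but no results. A companion statement about genuine $G$-spectra (Theorem \ref{thm.A}) comes out of the same argument. We letter the two theorems as they are lettered there.

\subsection{Genuine $G$-spectra}

Let $G$ be a compact Lie group. We write $\Sp^{\gen G}$ for genuine $G$-spectra and $\Sp^{\htpy G}:=\Fun(\mathsf BG,\Sp)$ for homotopy $G$-spectra. We write $\Sp^{\gen G}_\fin$ for the localization of $\Sp^{\gen G}$ at the maps that induce equivalences on fixedpoints for all finite subgroups, and $\pos_G^\fin$ for the poset of conjugacy classes of finite subgroups. Each finite subgroup $H$, with Weyl group $\W(H)$, has a geometric fixedpoints functor
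\[
\varphi_H\colon \Sp^{\gen G}_\fin\longrightarrow \Sp^{\htpy \W(H)} .
\]
Its right adjoint $\rho_H$ is fully faithful (Proposition \ref{prop.input}). Let
\[
\cM^G\subset \Sp^{\gen G}_\fin\times\pos^\fin_G
\]
be the full subcategory on the pairs $(X,H)$ with $X$ in the image of $\rho_H$. This is a locally cocartesian fibration over $\pos_G^\fin$, which \cite{AMR17} calls a \emph{left-lax left $\pos_G^\fin$-module}. We recall right-lax limits of such objects in \S\ref{sec.lax}.

\begin{maintheorem}\label{thm.A}
For any compact Lie group $G$, there is a canonical equivalence
\[
\Sp^{\gen G}_\fin\simeq\limr(\cM^G),
\]
under which evaluation at $H\in\pos^\fin_G$ corresponds to $\varphi_H$.
\end{maintheorem}

For finite $G$ this is \cite[Theorem A]{AMR17}, and for $G=\TT$ it is \cite[Corollary 0.4]{AMR17}.

\begin{warning}
In \cite[Theorem A]{AMR17} the statement is made for all closed subgroups of any compact Lie group. In that generality it is false: see Proposition \ref{prop.circle}. The later paper \cite{AMR19} assumes that $G$ is finite when reconstructing $\Sp^{\gen G}$. Theorem \ref{thm.B} is unaffected, as it involves only the finite subgroups of $\TT$.
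\end{warning}

\subsection{Cyclotomic spectra}\label{subsec.cyc}

The multiplicative monoid $\Nx$ of positive integers acts on $\Sp^{\gen\TT}_\fin$. The element $r$ acts by the functor $\Phi^r$ of geometric $C_r$-fixedpoints followed by the identification $\TT/C_r\cong\TT$. By definition, the $\infty$-category $\Cyc^\gen(\Sp)$ of \bit{genuine cyclotomic spectra} is the limit of this action \cite{BG,AMR17}.

The forgetful functor $U\colon\Sp^{\gen\TT}_\fin\to\Sp^{\htpy\TT}$ has a fully faithful right adjoint $\beta$, and the \bit{generalized Tate construction} is the endofunctor $(-)^{\tau C_r}:=U\Phi^r\beta$ of $\Sp^{\htpy\TT}$. Let $\cX^\Phi\to(\BN)^\op$ be the cocartesian fibration classified by the action, and let
\[
\cM^\Cyc\subset\cX^\Phi
\]
be the full subcategory on the image of $\beta$.

\begin{maintheorem}[{\cite[Theorem B]{AMR17}}]\label{thm.B}
The functor $\cM^\Cyc\to(\BN)^\op$ is a locally cocartesian fibration (a left-lax right $\BN$-module) with fiber $\Sp^{\htpy\TT}$ and monodromy functors $(-)^{\tau C_r}$, and there is a canonical equivalence
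\[
\Cyc^\gen(\Sp)\simeq\limr(\cM^\Cyc).
\]
It takes a genuine cyclotomic spectrum $X$ to $UX$, equipped with the structure maps
\[
UX\simeq U\Phi^rX\longrightarrow U\Phi^r\beta UX=(UX)^{\tau C_r}
\]
and their coherences.
\end{maintheorem}

\subsection{The method}

The two sides of Theorem \ref{thm.B} are a strict limit $\Gamma$ and a right-lax limit $\Lambda$. It is laborious to construct a functor between them coherently, so we do not construct one. We instead write down a correspondence
\[
\Gamma\longleftarrow\Theta\longrightarrow\Lambda ,
\]
in which an object of $\Theta$ is an object of $\Gamma$, an object of $\Lambda$, and a map from the first to the second that is a localization at each vertex. This makes sense over any base mapping to $(\BN)^\op$, and it is local on that base. We may therefore test its two legs on two different covers.

\begin{itemize}
\item We test the left leg on simplices. There it says that an object extends uniquely to its cube of iterated localizations (Lemma \ref{lem.cube}).
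\item We test the right leg on the coslice of $(\BN)^\op$, which is the divisibility poset $\Ndiv$. There it says that a certain cone is a limit cone (Lemma \ref{lem.limit}).
\end{itemize}

\subsection{Miscellaneous remarks}

\begin{remark}
The proof in \cite{AMR17} builds a comparison functor by passing to adjoints of lax natural transformations, using the $(\infty,2)$-category theory of \cite{GR}. It then develops a theory of fractured stable $\infty$-categories to show that this functor is an equivalence over $\Ndiv$, and descends along the $\Nx$-action. The idea of passing to $\Ndiv$ is due to that paper. Here the lax transformations, the fractures, and the verification of $\Nx$-equivariance all disappear. Our equivalence is specified by $\Theta$; on underlying objects and structure maps it is given by the formulas of \cite{AMR17}. We do not revisit that paper's formula for $\mathsf{TC}$.
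\end{remark}

\begin{remark}
Reconstruction over a \emph{poset} has several proofs. These include Glasman's \cite{Gla}, that of \cite{AMR19} for down-finite posets, and the one by iterated recollements due to Shah \cite{Sha} and applied in \cite{QS}; see also \cite{Hae} for finite total orders. The lemmas of \S\ref{subsec.cones} are essentially known. For finite total orders they go back to Antol\'in-Camarena--Barthel \cite[\S\S3--4]{ACB}, and the limit formula over a down-finite poset appears in \cite{AMR19}. The closest formulation is that of Dyckerhoff--Heine--Schneider--Tolmachov \cite[Theorem 3.10]{DHST}, who treat finite posets, in dual form, by characterizing the universal cones on a subdivision.

Our contribution is the base-local correspondence $\Theta$ and the use of two covers. This reduces the construction of the comparison to the case of a cube, and it reaches the base $(\BN)^\op$, which is not a poset, with no further coherence argument.
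\end{remark}

\subsection{Outline}

In \S\ref{sec.lax} we recall right-lax limits. In \S\ref{sec.recon} we prove a general reconstruction theorem. In \S\ref{sec.equivariant} we check its hypotheses for equivariant spectra, deduce Theorems \ref{thm.A} and \ref{thm.B}, and give the counterexample for $\TT$.

\subsection{Notation and conventions}

\begin{enumerate}
\item We use $\infty$-categories as in \cite{HTT}. We write $\Map$ for mapping spaces, $\hom$ for mapping spectra, and $\Ar(\cC):=\Fun([1],\cC)$.
\item A morphism $Y\to Y'$ is a \bit{reflection} into a full subcategory $\cC_0$ if $Y'\in\cC_0$ and $\Map(Y',Z)\to\Map(Y,Z)$ is an equivalence for all $Z\in\cC_0$. If $\cC_0$ is reflective with localization functor $L$, this says that $Y'\in\cC_0$ and $L$ inverts the morphism.
\item A \bit{chain} in a poset $\pos$ is a finite totally ordered subset $S$. We write $S<p$ if all elements of $S$ are less than $p$; this holds when $S=\varnothing$. We call $\pos$ \bit{down-finite} if each $\pos_{\le p}$ is finite.
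\end{enumerate}

\section{Right-lax limits}\label{sec.lax}

In this section, we recall the definition of right-lax limits from \cite[\S1.3]{AMR17} and make it explicit for the bases that concern us.

\begin{definition}
Let $\sd([n])$ be the poset of nonempty subsets of $[n]$. The \bit{subdivision} of an $\infty$-category $\cK$ is
\[
\sd(\cK):=\colim_{([n]\to\cK)\in\Delta_{/\cK}}\sd([n]).
\]
The functors $\max\colon\sd([n])\to[n]$ assemble into $\max\colon\sd(\cK)\to\cK$. The \bit{right-lax limit} of a locally cocartesian fibration $\cE\to\cK$ is the full subcategory
\[
\limr(\cE)\subset\Fun_{/\cK}(\sd(\cK),\cE)
\]
on the functors that preserve locally cocartesian morphisms.
\end{definition}

\begin{definition}
An \bit{extension} in $\sd(\cK)$ is the image, under some simplex $[n]\to\cK$, of an inclusion $S\subset S\cup\{k\}$ with $\varnothing\neq S<k$.
\end{definition}

\begin{lemma}\label{lem.sd}
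Let $\cK$ be a poset or $(\BN)^\op$. Then $\sd(\cK)$ is the full subcategory $\Nd(\cK)\subset\Delta_{/\cK}$ on the nondegenerate simplices; for a poset, this is the poset of nonempty chains. A nonidentity morphism of $\sd(\cK)$ is locally cocartesian over $\cK$ if and only if it is an extension.
\end{lemma}

\begin{proof}
A composite in $\cK$ is an identity only if both factors are. So faces of nondegenerate simplices are nondegenerate, and collapsing identity arrows defines a left adjoint $\sigma\mapsto\sigma^\flat$ to the inclusion $\Nd(\cK)\subset\Delta_{/\cK}$. Each $\sigma\colon[n]\to\cK$ gives a functor $\sd([n])\to\Nd(\cK)$ over $\cK$, namely $S\mapsto(\sigma|_S)^\flat$, naturally in $\sigma$. Since $\infty$-categories embed fully faithfully in simplicial spaces, it suffices to show that these functors form a colimit cone on spaces of $m$-simplices for each $m$.

The colimit in question is the classifying space of the category of pairs
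\[
(\sigma\colon[n]\to\cK,\quad \varnothing\ne S_0\subseteq\dots\subseteq S_m\subseteq[n]).
\]
Restriction to $S_m$ coreflects this category onto the full subcategory where $S_m=[n]$. Then $(-)^\flat$ reflects the latter onto the full subcategory where also $\sigma$ is nondegenerate. This last category is discrete, since its morphisms are both surjective and injective, and its objects are exactly the $m$-simplices of $\Nd(\cK)$.

Finally, a morphism $\sigma\to\sigma'$ of $\Nd(\cK)$ lying over a nonidentity arrow $f$ factors uniquely as the extension that appends $f$ to $\sigma$, followed by a morphism over an identity. So this extension is the locally cocartesian lift of $f$ at $\sigma$. The locally cocartesian lifts of identities are the isomorphisms, and these are identities.
\end{proof}

\section{Reconstruction}\label{sec.recon}

In this section, we prove the categorical result (Theorem \ref{thm.recon}) behind both main theorems. We study cones in \S\ref{subsec.cones}, introduce the correspondence in \S\ref{subsec.corr}, and combine the two in \S\ref{subsec.thm}.

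\subsection{Two lemmas on cones}\label{subsec.cones}

\begin{notation}
In this subsection, we fix an $\infty$-category $\cC$, a poset $\pos$, and reflective subcategories $\{\cC_p\subset\cC\}_{p\in\pos}$ with localization functors $L_p\colon\cC\to\cC$. We write $\sd^+(\pos)=\sd(\pos)^\triangleleft$ for the poset of all chains, including the empty one.
\end{notation}

\begin{definition}
Let $\cD^+(\pos)\subset\Fun(\sd^+(\pos),\cC)$ be the full subcategory on those $F$ such that
\[
F(S)\longrightarrow F(S\cup\{p\})
\]
is a reflection into $\cC_p$ whenever $S<p$. Let $\cD(\pos)\subset\Fun(\sd(\pos),\cC)$ be the full subcategory on those $F$ that satisfy this condition for $S\ne\varnothing$ and have $F(\{p\})\in\cC_p$ for all $p$. Restriction defines functors
\begin{equation}\label{eq.local}
\cC\xleftarrow{\ \mathsf{ev}_\varnothing\ }\cD^+(\pos)\longrightarrow\cD(\pos).
\end{equation}
\end{definition}

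Thus, an object of $\cD^+(\pos)$ is a diagram $F\in\cD(\pos)$ together with a cone $\const_Y\to F$ such that each $L_p$ inverts the leg $Y\to F(\{p\})$. Note that $F(S)\in\cC_{\max S}$ for every nonempty chain $S$.

\begin{lemma}\label{lem.cube}
If $\pos=[n]$, then the left functor in \eqref{eq.local} is an equivalence.
\end{lemma}

\begin{proof}
The reflections into $\cC_n$ span a full subcategory $\mathcal R\subset\Ar(\cC)$, and the source functor $\mathcal R\to\cC$ is an equivalence. As $\sd^+([n])=\sd^+([n-1])\times[1]$, an object of $\cD^+([n])$ is an object of $\cD^+([n-1])$ together with a lift of it to $\mathcal R$. So restriction $\cD^+([n])\to\cD^+([n-1])$ is an equivalence. We conclude by induction, starting from $\cD^+(\varnothing)=\cC$.
\end{proof}

\begin{definition}\label{def.tri}
The family $\{\cC_p\}$ is \bit{triangular} if $\pos$ is down-finite, $\cC$ is stable and has small limits, and the following conditions hold.
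\begin{enumerate}
\item[(T1)] The functors $L_p$ are exact and jointly conservative.
\item[(T2)] For each $p$, the functor $L_p$ vanishes on some full subcategory $\cN_p\subset\cC$ that is closed under limits and contains $\cC_q$ for all $q\not\le p$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem.limit}
If $\{\cC_p\}$ is triangular, then a cone on a diagram $F\in\cD(\pos)$ lies in $\cD^+(\pos)$ if and only if it is a limit cone. In particular, the right functor in \eqref{eq.local} is an equivalence.
\end{lemma}

\begin{proof}
We claim that $L_p$ inverts the projection $\lim F\to F(\{p\})$. Granting this, a cone with vertex $Y$ lies in $\cD^+(\pos)$ if and only if every $L_p$ inverts $Y\to\lim F$. By (T1), this says that $Y\to\lim F$ is an equivalence. The last assertion then follows from the uniqueness of limit cones \cite[Proposition 4.3.2.15]{HTT}.

To prove the claim, put $J:=\sd(\pos_{\le p})$, a finite and downward closed subposet of $\sd(\pos)$. The right Kan extension $F'$ of $F|_J$ to $\sd(\pos)$ agrees with $F$ on $J$ and is zero elsewhere. If $S\notin J$, then $\max S\not\le p$, and so $F(S)\in\cN_p$. Hence the fiber of $F\to F'$ takes values in $\cN_p$, and so the fiber of $\lim F\to\lim F'\simeq\lim_JF$ lies in $\cN_p$. As $L_p$ is exact and $J$ is finite, we obtain
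\[
L_p\lim F\xrightarrow{\ \sim\ }L_p\lim\nolimits_JF\xrightarrow{\ \sim\ }\lim\nolimits_JL_pF .
\]

For any $S\in J$, either $p\in S$ or $S<p$, and in both cases $L_p$ inverts $F(S)\to F(S\cup\{p\})$. Since $S\cup\{p\}$ is the least chain containing $S$ and $p$, this says that $L_pF|_J$ is right Kan extended from the subposet of chains containing $p$. That subposet has least element $\{p\}$. So the projection $\lim_JL_pF\to L_pF(\{p\})$ is an equivalence.
\end{proof}

\subsection{The correspondence}\label{subsec.corr}

\begin{notation}\label{not.setup}
For the rest of this section, we fix
\begin{itemize}
\item a cocartesian fibration $\cX\to\cB$ over a small $\infty$-category, whose monodromy functors have fully faithful right adjoints, and
\item a full subcategory $\cE\subset\cX$ such that each fiber $\cE_b$ is reflective in $\cX_b$.
\end{itemize}
\end{notation}

\begin{observation}\label{obs.loc}
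For $f\colon b\to b'$ in $\cB$, a morphism $e\to e'$ of $\cE$ over $f$ is the same as a morphism $f_!e\to e'$ in $\cX_{b'}$. So $\cE\to\cB$ is a locally cocartesian fibration, whose monodromy over $f$ is $f_!$ followed by reflection into $\cE_{b'}$.
\end{observation}

\begin{construction}
Given a small $\infty$-category $\cK$ over $\cB$, we define three $\infty$-categories.
\begin{itemize}
\item $\Gamma(\cK)\subset\Fun_{/\cB}(\cK,\cX)$ is the full subcategory on the functors that take all morphisms to cocartesian morphisms.
\item $\Lambda(\cK)\subset\Fun_{/\cB}(\sd(\cK),\cE)$ is the full subcategory on the functors that take all extensions to locally cocartesian morphisms of $\cE\to\cB$.
\item $\Theta(\cK)$ is the $\infty$-category of triples
\[
\bigl(x\in\Gamma(\cK),\quad F\in\Lambda(\cK),\quad \eta\colon x\circ\max\to F\bigr)
\]
such that, for each object $k\in\cK$, the component $x(k)\to F(\{k\})$ of $\eta$ is a reflection from $\cX_k$ into $\cE_k$.
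\end{itemize}
Formally, $\Theta(\cK)$ is a full subcategory of $\Gamma(\cK)\times_\cA\Ar(\cA)\times_\cA\Lambda(\cK)$, where $\cA:=\Fun_{/\cB}(\sd(\cK),\cX)$. The projections give a correspondence
\begin{equation}\label{eq.global}
\Gamma(\cK)\longleftarrow\Theta(\cK)\longrightarrow\Lambda(\cK),
\end{equation}
which is contravariantly functorial in $\cK$ by restriction.
\end{construction}

\begin{observation}\label{obs.ends}
The $\infty$-category $\Gamma(\cB)$ is the limit of the functor that classifies $\cX$ \cite[Corollary 3.3.3.2]{HTT}. If $\cB$ is a poset or $(\BN)^\op$, then $\Lambda(\cB)=\limr(\cE)$ by Lemma \ref{lem.sd}.
\end{observation}

The next lemma provides our two covers.

\begin{lemma}\label{lem.descent}
Let $T$ be any of $\Gamma$, $\Theta$, and $\Lambda$. Then restriction gives equivalences
\[
T(\cK)\simeq\lim_{[n]\to\cK}T([n])
\qquad\text{and}\qquad
T(\cB)\simeq\lim_{b\in\cB}T(\cB_{b/}).
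\]
\end{lemma}

\begin{proof}
We have $\cK\simeq\colim\,[n]$ and $\sd(\cK)=\colim\sd([n])$ over $\cB$. The functors $\Fun_{/\cB}(-,\cX)$ and $\Fun_{/\cB}(-,\cE)$ take colimits to limits, while $\Ar$ and pullbacks preserve limits. Each condition defining our full subcategories involves only one simplex of $\cK$. This gives the first equivalence.

Now extend $T|_{\Delta_{/\cB}}$ to a functor on presheaves of spaces on $\Delta_{/\cB}$ that takes colimits to limits. By the first equivalence, $T(\cK)$ is its value on $h_\cK:=\Map_{/\cB}(-,\cK)$. So it suffices to show that $\colim_{b\in\cB^\op}h_{\cB_{b/}}$ is the terminal presheaf $h_\cB$. Its value at $\sigma\colon[n]\to\cB$ is
\[
\colim_{b\in\cB^\op}\Map_\cB(b,\sigma(0)),
\]
which is contractible because it is the colimit of a representable presheaf.
\end{proof}

Both covers consist of posets with a least element in the cases of interest. Over such a poset, the correspondence is the one studied in \S\ref{subsec.cones}.

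\begin{notation}\label{not.family}
Let $\pos$ be a poset with least element $0$, equipped with a functor to $\cB$. Put $\cC:=\cX_0$, and let $R_p\colon\cX_p\to\cC$ be the right adjoint of the monodromy along $0\le p$. We call the reflective subcategories $\cC_p:=R_p(\cE_p)\subset\cC$ the \bit{associated family} of $\pos\to\cB$.
\end{notation}

\begin{lemma}\label{lem.unwind}
In the situation of Notation \ref{not.family}, the correspondence \eqref{eq.global} for $\cK=\pos$ is equivalent to the correspondence \eqref{eq.local} for the associated family.
\end{lemma}

\begin{proof}
The pullback $\cX|_\pos\to\pos$ is also a cartesian fibration, as its monodromy functors have right adjoints \cite[Corollary 5.2.2.5]{HTT}. Cartesian transport to $0$ gives a morphism of cartesian fibrations $\cX|_\pos\to\cC\times\pos$. On fibers it is given by the functors $R_p$, so it is fully faithful. We use it to regard each $\cX_p$ as a full subcategory of $\cC$. Then $\cE_p=\cC_p$, and $\cX_q\subset\cX_p$ for $p\le q$.

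For $p\le q$, a morphism $(Y,p)\to(Y',q)$ of $\cX|_\pos$ is now just a morphism $Y\to Y'$ of $\cC$. It is cocartesian if and only if it is a reflection into $\cX_q$. If it lies in $\cE|_\pos$, it is locally cocartesian there if and only if it is a reflection into $\cC_q$. Hence $\Lambda(\pos)=\cD(\pos)$. Since $0$ is initial, $x\mapsto x(0)$ is an equivalence $\Gamma(\pos)\to\cC$.

Take $x\in\Gamma(\pos)$ and $F\in\cD(\pos)$. For nonempty chains $S\subseteq S'$, the map $x(0)\to x(\max S)$ is a reflection into $\cX_{\max S}$, and $F(S')$ lies in $\cX_{\max S'}\subset\cX_{\max S}$. So
\[
\Map(x(\max S),F(S'))\xrightarrow{\ \sim\ }\Map(x(0),F(S')).
\]
Spaces of natural transformations are limits of such mapping spaces over all $S\subseteq S'$ \cite[Proposition 5.1]{GHN}. Therefore
\[
\Map(x\circ\max,F)\xrightarrow{\ \sim\ }\Map(\const_{x(0)},F).
\]
It follows that precomposing with $\const_{x(0)}\to x\circ\max$ identifies the $\infty$-category of all triples $(x,F,\eta)$ with that of all cones on objects of $\cD(\pos)$, compatibly with both projections. Finally, as $\cC_p\subset\cX_p$, the map $x(p)\to F(\{p\})$ is a reflection into $\cC_p$ if and only if the composite $x(0)\to F(\{p\})$ is. So $\Theta(\pos)$ corresponds to $\cD^+(\pos)$.
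\end{proof}

\subsection{The reconstruction theorem}\label{subsec.thm}

\begin{theorem}\label{thm.recon}
In the situation of Notation \ref{not.setup}, suppose that either
\begin{enumerate}
\item $\cB$ is a poset with a least element, whose associated family is triangular, or
\item each coslice $\cB_{b/}$ is a poset whose associated family is triangular.
\end{enumerate}
Then both functors $\Gamma(\cB)\leftarrow\Theta(\cB)\to\Lambda(\cB)$ are equivalences.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem.unwind} and \ref{lem.cube}, the left functor in \eqref{eq.global} is an equivalence for every simplex $[n]\to\cB$. By Lemma \ref{lem.descent}, it is an equivalence for $\cB$.

By Lemmas \ref{lem.unwind} and \ref{lem.limit}, the right functor in \eqref{eq.global} is an equivalence for $\cB$ in case (1), and for every $\cB_{b/}$ in case (2). In case (2), it is then an equivalence for $\cB$ by Lemma \ref{lem.descent}.
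\end{proof}

\section{Equivariant spectra}\label{sec.equivariant}

In this section, we verify triangularity for equivariant spectra (\S\ref{subsec.prelim}) and deduce the main theorems (\S\ref{subsec.proofs}). The counterexample in \S\ref{subsec.circle} is not needed for either of them.

\subsection{Preliminaries on geometric fixedpoints}\label{subsec.prelim}

\begin{notation}
Let $G$ be a compact Lie group, and let $\cF$ consist either of its finite subgroups or of all its closed subgroups. Correspondingly, let $\cC$ be $\Sp^{\gen G}_\fin$ or $\Sp^{\gen G}$. For $H\in\cF$, let $\varphi_H\colon\cC\to\Sp^{\htpy\W(H)}$ be the geometric fixedpoints functor.
\end{notation}

\begin{recollection}\label{rec.facts}
We use the following standard facts; see \cite[\S II.9]{LMS} and \cite[\S V.4]{MM}.
\begin{enumerate}
\item[(F1)] $\cC$ is presentable and stable. The functors $X\mapsto X^K=\hom(\Sigma^\infty_+G/K,X)$ for $K\in\cF$ are jointly conservative.
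\item[(F2)] $\varphi_H$ preserves colimits, and $\varphi_H(\Sigma^\infty_+G/K)\simeq\Sigma^\infty_+(G/K)^H$. For $K=H$ this object is $\Sigma^\infty_+\W(H)$, which corepresents the underlying spectrum. So applying $\varphi_H$ gives a natural map of spectra $X^H\to\varphi_HX$.
\item[(F3)] (Isotropy separation.) This map is an equivalence if $X^K\simeq0$ for all closed $K\subsetneq H$.
\item[(F4)] For $G=\TT$, the functor $\Phi^r\colon\cC\to\cC$ has a fully faithful right adjoint $R_r$.\footnote{For $\Sp^{\gen\TT}$ this is \cite[Corollary II.9.6]{LMS}. The spectrum $(R_rY)^{C_m}$ is $Y^{C_{m/r}}$ if $r\mid m$ and is zero otherwise. So $R_r$, like $\Phi^r$, preserves the maps inverted in $\Sp^{\gen\TT}_\fin$, and the adjunction descends with invertible counit.}
\end{enumerate}
\end{recollection}

\begin{prop}\label{prop.input}
Each $\varphi_H$ has a fully faithful right adjoint $\rho_H$. When $\cC=\Sp^{\gen G}_\fin$, the images $\cC_H$ of these right adjoints form a triangular family indexed by $\pos^\fin_G$.
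\end{prop}

\begin{proof}
The right adjoint exists by (F1) and (F2), and adjunction gives
\begin{equation}\label{eq.rho}
(\rho_HY)^K\simeq\hom_{\Sp^{\htpy\W(H)}}\bigl(\Sigma^\infty_+(G/K)^H,\,Y\bigr).
\end{equation}
This vanishes unless $H$ is subconjugate to $K$; in particular, it vanishes for $K\subsetneq H$. For $K=H$, the equivalence \eqref{eq.rho} is the composite
\[
(\rho_HY)^H\longrightarrow\varphi_H\rho_HY\longrightarrow Y .
\]
The first map is an equivalence by (F3). So the counit is an equivalence, and $\rho_H$ is fully faithful. Its image depends only on the conjugacy class of $H$.

Now let $\cC=\Sp^{\gen G}_\fin$. The poset $\pos^\fin_G$ is down-finite, and the functors $L_H=\rho_H\varphi_H$ are exact. If $\varphi_HX\simeq0$ for all finite $H$, then $X^H\simeq0$ for all finite $H$ by (F3) and induction on $|H|$, and so $X\simeq0$. This proves (T1). For (T2), take
\[
\cN_H:=\{X : X^K\simeq0\text{ for all }K\subseteq H\}.
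\]
This is closed under limits by (F1), and $L_H$ vanishes on it by (F3). By \eqref{eq.rho}, it contains $\cC_{H'}$ whenever $H'$ is not subconjugate to $H$.
\end{proof}

\subsection{Proofs of the main theorems}\label{subsec.proofs}

\begin{proof}[Proof of Theorem \ref{thm.A}]
Take $\cB=\pos^\fin_G$, $\cX=\Sp^{\gen G}_\fin\times\cB$, and $\cE=\cM^G$. The trivial subgroup is the least element of $\cB$, and the associated family is triangular by Proposition \ref{prop.input}. So Theorem \ref{thm.recon}(1) and Observation \ref{obs.ends} give
\[
\Sp^{\gen G}_\fin\simeq\Gamma(\cB)\simeq\Lambda(\cB)=\limr(\cM^G).
\]
By the definition of $\Theta$, the diagram corresponding to $X$ takes the value $\rho_H\varphi_HX$ at $\{H\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.B}]
Take $\cB=(\BN)^\op$, $\cX=\cX^\Phi$, and $\cE=\cM^\Cyc$. By (F4), these are as in Notation \ref{not.setup}. Observation \ref{obs.loc} shows that $\cM^\Cyc$ is a locally cocartesian fibration with monodromy functors $U\Phi^r\beta$.

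The unique coslice of $\cB$ is the divisibility poset $\Ndiv\cong\pos^\fin_\TT$. The $r$th member of its associated family is the image of $R_r\beta$. This functor is right adjoint to $U\Phi^r$, which is $\varphi_{C_r}$ up to the identification $\TT/C_r\cong\TT$. So the family is the triangular one of Proposition \ref{prop.input}, and Theorem \ref{thm.recon}(2) and Observation \ref{obs.ends} give equivalences
\[
\Cyc^\gen(\Sp)=\Gamma(\cB)\xleftarrow{\ \sim\ }\Theta(\cB)\xrightarrow{\ \sim\ }\Lambda(\cB)=\limr(\cM^\Cyc).
\]

To read off the structure maps, restrict along the arrow $r\colon[1]\to\cB$. Its associated localizations are $L_0=\beta U$ and $L_1=R_r\beta U\Phi^r$. The object of $\cD^+([1])$ with vertex $X$ is the square obtained by reflecting the arrow $X\to L_0X$ into $\cC_1$. So the corresponding object of $\cD([1])$ is
\[
L_0X\longrightarrow L_1L_0X\longleftarrow L_1X,
\]
whose right arrow is $R_r\beta$ applied to $U\Phi^rX\to U\Phi^r\beta UX$. Its source is identified with $UX$ by the genuine cyclotomic structure $\Phi^rX\simeq X$, as asserted.
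\end{proof}

\begin{remark}
The proof also describes the inverse. Take an object of $\limr(\cM^\Cyc)$ with underlying homotopy $\TT$-spectrum $Y$. By Lemma \ref{lem.limit}, the corresponding genuine cyclotomic spectrum has underlying object
\[
\lim_{\{n_0<\dots<n_k\}\in\sd(\Ndiv)}R_{n_k}\beta\bigl(Y^{\tau C_{n_1/n_0}\cdots\,\tau C_{n_k/n_{k-1}}}\bigr)
\ \in\ \Sp^{\gen\TT}_\fin .
\]
\end{remark}

\subsection{All closed subgroups of the circle}\label{subsec.circle}

Let $\pos_\TT$ be the poset of all closed subgroups of $\TT$, which is not down-finite. Let $\cM\subset\Sp^{\gen\TT}\times\pos_\TT$ be the full subcategory on the pairs $(X,H)$ with $X$ in the image of $\rho_H$. The Euler class computation below is familiar from Greenlees's work on rational $\TT$-spectra \cite{Gre}.

\begin{prop}\label{prop.circle}
There is no equivalence $\Sp^{\gen\TT}\simeq\limr(\cM)$ under which evaluation at $H$ corresponds to $\varphi_H$ for all $H\in\pos_\TT$.
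\end{prop}

\begin{proof}
By Lemma \ref{lem.unwind}, we have $\limr(\cM)=\cD(\pos_\TT)$. Suppose that $e\colon\Sp^{\gen\TT}\to\cD(\pos_\TT)$ is such an equivalence. Put $Y_n:=\rho_{C_n}(H\QQ)=R_n\beta(H\QQ)$, where $H\QQ$ has the trivial action.

We have $\varphi_{C_m}Y_n\simeq0$ for $m\ne n$. If $n\nmid m$, this follows from \eqref{eq.rho} and (F3). If $m=nr$ with $r>1$, this spectrum is $(H\QQ)^{\tau C_r}$. That is a rational ring spectrum in which the transfer of $1$, namely $r$, vanishes, so it is zero.

Hence, for a nonempty chain $S$ of finite subgroups, $e(Y_n)(S)\simeq0$ unless $S=\{C_n\}$. So on any extension $S\subset S\cup\{H\}$, at most one of the diagrams $e(Y_n)$ is nonzero. Their pointwise product therefore lies in $\cD(\pos_\TT)$, and so is their product there. Evaluating at $\{\TT\}$ gives
\begin{equation}\label{eq.prod}
\varphi_\TT\Bigl(\prod_nY_n\Bigr)\simeq\prod_n\varphi_\TT Y_n .
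\end{equation}

Recall that $\varphi_\TT X\simeq\colim_V(S^V\otimes X)^\TT$, where $V$ runs through a cofinal sequence of finite-dimensional complex representations with $V^\TT=0$. Put $d:=\dim_{\mathbb C}V^{C_n}$. By adjunction and the Thom isomorphism,
\[
\pi_2(S^V\otimes Y_n)^\TT\cong\pi_2\bigl(S^{V^{C_n}}\otimes H\QQ\bigr)^{\htpy(\TT/C_n)}\cong H^{2d-2}(\mathsf B(\TT/C_n);\QQ).
\]
This is $\QQ$ if $d>0$ and is zero if $d=0$. The transition maps multiply by nonzero Euler classes, so $\pi_2\varphi_\TT Y_n\cong\QQ$. Thus $\pi_2$ of the right side of \eqref{eq.prod} is uncountable.

On the other hand, $(S^V\otimes-)^\TT$ preserves products, and for each $V$ we have $V^{C_n}=0$ for all but finitely many $n$. So $\pi_2$ of the left side of \eqref{eq.prod} is a sequential colimit of finite-dimensional $\QQ$-vector spaces. It is therefore countable, a contradiction.
\end{proof}

\begin{thebibliography}{AMR19}

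\bibitem[ACB]{ACB} O. Antol\'in-Camarena and T. Barthel, \emph{Chromatic fracture cubes}, arXiv:1410.7271.

\bibitem[AMR17]{AMR17} D. Ayala, A. Mazel-Gee, and N. Rozenblyum, \emph{A naive approach to genuine $G$-spectra and cyclotomic spectra}, arXiv:1710.06416v1.

\bibitem[AMR19]{AMR19} D. Ayala, A. Mazel-Gee, and N. Rozenblyum, \emph{Stratified noncommutative geometry}, arXiv:1910.14602.

\bibitem[BG]{BG} C. Barwick and S. Glasman, \emph{Cyclonic spectra, cyclotomic spectra, and a conjecture of Kaledin}, arXiv:1602.02163.

\bibitem[DHST]{DHST} T. Dyckerhoff, T. Heine, S. Schneider, and K. Tolmachov, \emph{Lax descent and foliated Verdier duality}, arXiv:2610.29977.

\bibitem[GHN]{GHN} D. Gepner, R. Haugseng, and T. Nikolaus, \emph{Lax colimits and free fibrations in $\infty$-categories}, Doc. Math. \textbf{22} (2017).

\bibitem[Gla]{Gla} S. Glasman, \emph{Stratified categories, geometric fixed points and a generalized Arone--Ching theorem}, arXiv:1507.01976.

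\bibitem[GR]{GR} D. Gaitsgory and N. Rozenblyum, \emph{A study in derived algebraic geometry, Vol.~I}, Math. Surveys Monogr. 221, Amer. Math. Soc., 2017.

\bibitem[Gre]{Gre} J. P. C. Greenlees, \emph{Rational $S^1$-equivariant stable homotopy theory}, Mem. Amer. Math. Soc. \textbf{138} (1999), no.~661.

\bibitem[Hae]{Hae} R. Haeussler Albi, \emph{Semiorthogonal decompositions of stable $\infty$-categories}, arXiv:2608.31020.

\bibitem[HTT]{HTT} J. Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton Univ. Press, 2009.

\bibitem[LMS]{LMS} L. G. Lewis, J. P. May, and M. Steinberger, \emph{Equivariant stable homotopy theory}, Lecture Notes in Math. 1213, Springer, 1986.

\bibitem[MM]{MM} M. A. Mandell and J. P. May, \emph{Equivariant orthogonal spectra and $S$-modules}, Mem. Amer. Math. Soc. \textbf{159} (2002), no.~755.

\bibitem[NS]{NS} T. Nikolaus and P. Scholze, \emph{On topological cyclic homology}, Acta Math. \textbf{221} (2018), 203--409.

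\bibitem[QS]{QS} J. D. Quigley and J. Shah, \emph{On the parametrized Tate construction}, arXiv:2110.07707.

\bibitem[Sha]{Sha} J. Shah, \emph{Recollements and stratification}, arXiv:2110.06567.

\end{thebibliography}

\end{document}
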